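\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\stmod}{\underline{\operatorname{mod}}\,}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Tate}{\widehat H}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setup}{Setup}

\begin{document}
\title{Modules with finitely generated Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

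\begin{abstract}
We determine when the Tate cohomology of a module over a finite group \(G\) is finitely generated over the Tate cohomology ring. The criterion involves only ordinary cohomology, and we prove it for representable functors on a class of triangulated categories with Serre duality.
We show that finite generation forces the support to be a union of irreducible components, and we describe the higher finiteness conditions in the Cohen--Macaulay case.
As an application we settle a conjecture of Carlson, Chebolu and Min\'a\v c: in characteristic \(p\), it holds for \(G\) if and only if all maximal elementary abelian \(p\)-subgroups of \(G\) are conjugate.
\end{abstract}
\maketitle

\section{Introduction}

Let \(G\) be a finite group, \(k\) a field whose characteristic \(p\) divides \(|G|\), and \(M\) a finite dimensional \(kG\)-module. By the theorem of Evens and Venkov, \(H^*(G,M)\) is finitely generated over \(H^*(G,k)\). The Tate cohomology \(\Tate^*(G,M)\) extends into negative degrees, and it need not be finitely generated over \(\Tate^*(G,k)\).

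In \cite{CCM}, Carlson, Chebolu and Min\'a\v c ask for which modules it is. They propose the following necessary condition, where \(V_G(M)\) is the support variety of \(M\) and \(V_G=V_G(k)\).

\begin{conjecture}[\cite{CCM}]
If \(M\) is indecomposable and \(\Tate^*(G,M)\) is non-zero and finitely generated over \(\Tate^*(G,k)\), then \(V_G(M)=V_G\).
\end{conjecture}

Their evidence comes from periodic modules, and from groups whose negative cohomology has zero products, as in \cite{BCneg}. They prove that all \(kG\)-modules have finitely generated Tate cohomology only when \(G\) has periodic cohomology, and that full support is not sufficient for finite generation. Some of these results were extended to symmetric Hopf algebras by Nguyen \cite{Nguyen}. To our knowledge both the question and the conjecture have remained open.

Take for \(G\) the dihedral group of order \(8\). Then \(V_G\) has two irreducible components, and each is the variety of a two-dimensional permutation module. We will see in section 4 that these modules contradict the conjecture. This suggests asking whether the variety must at least contain a whole component. The difficulty lies in the embedded primes of \(H^*(G,k)\), which occur for instance for the semidihedral groups.

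Our method has a parallel in the work of Grimeland and Jacobsen \cite{GJ} on abelian quotients. They translate properties of a functor \(\Hom_{\mathcal T}(T,-)\) into the existence of triangles \(T_1\to T_0\to X\xrightarrow{h}\Sigma T_1\) with \(T_0,T_1\in\add T\) and \(\Hom_{\mathcal T}(T,h)=0\). They then combine these triangles with Serre duality to spread information over a connected category. We use similar triangles, and Serre duality, for the graded functor \(\Hom^*(T,-)\), with no condition on the first term of the triangle. Irreducibility takes the place of connectedness.

In section 2 we describe the triangulated categories that we work in. They include the stable module categories of all finite group schemes.

In section 3 we compare the positive and the negative end of \(\Hom^*(T,X)\), and prove that they have the same length at every prime.

In section 4 we answer the question. For groups the answer reads as follows. We regard \(V_G\) as the projective spectrum of the even part of \(H^*(G,k)\).

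\begin{theorem}\label{introcriterion}
\(\Tate^*(G,M)\) is finitely generated over \(\Tate^*(G,k)\) precisely when both of the following hold.
\begin{description}
\item[a] Every \(\p\in V_G\) associated to \(\Ext^*_{kG}(M,k)\) is associated to \(H^*(G,k)\).
\item[b] If \(\p\in V_G\) is an embedded prime of \(H^*(G,k)\), then every non-zero homogeneous \(\xi\in\Ext^*_{kG}(M,k)_\p\) with \(\p\xi=0\) has non-zero Yoneda product with some element of \(\Ext^*_{kG}(k,M)_\p\).
\end{description}
\end{theorem}

Condition \textbf b is empty if \(H^*(G,k)\) is reduced or Cohen--Macaulay. In section 5 we treat finite presentation and its higher analogues in the Cohen--Macaulay case.

In section 6 we return to the conjecture and decide it for every finite group.

\begin{theorem}\label{intromain}
Let \(G\) be a finite group of order divisible by \(p\).
\begin{enumerate}
\item If \(\Tate^*(G,M)\) is non-zero and finitely generated, then \(V_G(M)\) contains an irreducible component of \(V_G\).
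\item The conjecture holds for \(G\) if and only if all maximal elementary abelian \(p\)-subgroups of \(G\) are conjugate.
\item If \(G\) is a \(p\)-group, the varieties of the indecomposable non-projective modules with finitely generated Tate cohomology are exactly the non-empty unions of irreducible components of \(V_G\).
\end{enumerate}
\end{theorem}

\section{Background}

\begin{setup}
Let \(\mathcal T\) be a Hom-finite triangulated category over a field \(k\), with suspension \(\Sigma\) and Serre functor \(\mathbb S\). Write \(\Hom^n(X,Y)=\Hom_{\mathcal T}(X,\Sigma^nY)\), and let \(\Hom^*(X,Y)\) be the direct sum over all \(n\in\mathbb Z\). Fix an object \(T\) and put \(\Gamma=\Hom^*(T,T)\).

Let \(R\) be a finitely generated commutative graded \(k\)-algebra, concentrated in even non-negative degrees, with \(R^0=k\). We are given a homomorphism from \(R\) to the graded centre of \(\mathcal T\). Thus a homogeneous \(r\in R\) gives natural morphisms \(r_X:X\to\Sigma^{|r|}X\), and composition of graded morphisms is \(R\)-bilinear. We assume:
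\begin{description}
\item[S1] \(\Hom^{\geq0}(X,Y)\) is a finitely generated \(R\)-module for all \(X\) and \(Y\).
\item[S2] If \(\Hom^n(X,X)=0\) for all large \(n\), then \(X=0\).
\item[S3] The map \(R\to\Gamma\) is bijective in all large even degrees.
\end{description}
\end{setup}

\begin{example}\label{hopf}
Let \(A\) be a finite dimensional Hopf algebra with finitely generated cohomology. By this we mean that the even part \(R\) of \(H^*(A,k)\) is a finitely generated algebra, and that \(\Ext^*_A(M,N)\) is finitely generated over it for all finite dimensional \(M\) and \(N\). This holds for group algebras \cite{Benson}, and for all finite group schemes \cite{FS}.

Take \(\mathcal T=\stmod A\) and \(T=k\), with \(R\) acting by the tensor product. Since \(A\) is selfinjective, \(\mathcal T\) has a Serre functor, and \textbf{S1} and \textbf{S3} are clear. If \(X\) is as in \textbf{S2}, then \(r_X=0\) for all \(r\) of large degree. Hence \(\Ext_A^*(X,A/\rad A)\) is finite dimensional. So \(X\) has finite projective dimension, and is therefore projective.

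For \(A=kG\) we have \(\Hom^*(T,M)=\Tate^*(G,M)\), and \(\mathbb S=\Sigma^{-1}\) by Tate duality.
\end{example}

All \(R\)-modules, submodules and primes below are graded, and all elements are homogeneous. For the graded versions of length, depth, prime avoidance and Nakayama's lemma we refer to \cite[section 1.5]{BH}. We write \(L[r]\) for the kernel of \(r\) on \(L\), and \(V(-)\) for zero sets in \(\Proj R\).

For \(\p\in\Proj R\), let \(L_\p\) be the localisation of \(L\) at the homogeneous elements outside \(\p\). One of these has positive degree, so \(L_\p=(L^{\geq n})_\p\) for every \(n\). Suppose that \(L^{\geq0}\) is finitely generated. Then \(L_\p\) is finitely generated over \(R_\p\), and
\[\supp L=\{\p\in\Proj R\mid L_\p\neq0\}\]
is closed. We let \(\Ass L\) be the finite set of primes in \(\Proj R\) associated to \(L^{\geq0}\). Thus \(\p\in\Ass L\) if and only if \(\p\) kills a non-zero element of \(L_\p\). Each of the sets \(\supp L\) and \(\Ass L\) is empty if and only if \(L\) is bounded above.

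We will use one formula for lengths. Let \(L\) be a finitely generated \(R_\p\)-module of dimension one, and let \(r\in\p\) lie in none of the minimal primes \(\q\) of \(L\). Then
\begin{equation}\label{herbrand}
\ell(L/rL)-\ell(L[r])=\sum_{\q}\ell_{R_\q}(L_\q)\cdot\ell\bigl(R_\p/(\q R_\p+rR_\p)\bigr).
\end{equation}
Indeed, both sides are additive on short exact sequences, and they agree on the factors of a prime filtration of \(L\).

Let \(D\) be the graded \(k\)-dual, so \((DL)^n=\Hom_k(L^{-n},k)\). For \(X\in\mathcal T\) put
\[H^+(X)=\Hom^*(T,X),\qquad H^-(X)=DH^+(X)\cong\Hom^*(X,\mathbb ST).\]
The isomorphism is Serre duality. It is natural in \(X\) and hence \(R\)-linear. By \textbf{S1}, the remarks above apply to both modules. We denote their localisations by \(H^\pm_\p(X)\), and the lengths of these by \(\ell^\pm_\p(X)\). Note that \(H^+_\p(X)\) depends only on the positive end of \(\Hom^*(T,X)\), and \(H^-_\p(X)\) only on the negative end. Both functors send triangles to long exact sequences, the second contravariantly.

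For \(r\in R\) we choose a triangle
\[K_rX\to X\xrightarrow{r_X}\Sigma^{|r|}X\to\Sigma K_rX.\]
For groups, \(K_rX\) is a shift of the tensor product of \(X\) with Carlson's module \(L_r\); see \cite[section 5.9]{Benson}.

\begin{lemma}\label{koszul}
Let \(L=H^\pm(X)\) and \(r\in R\).
\begin{enumerate}
\item Up to shifts of degree, there is an exact sequence
\[0\to L/rL\to H^\pm(K_rX)\to L[r]\to0.\]
\item The kernel of \(H^-(X)\to H^-(K_rX)\) is \(rH^-(X)\).
\item \(\supp H^\pm(K_rX)=\supp L\cap V(r)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements come from the long exact sequences of the triangle. If \(r\notin\p\), then \(r\) is invertible on \(L_\p\). If \(r\in\p\) and \(L_\p\neq0\), then \(L_\p/rL_\p\neq0\) by Nakayama's lemma. Hence (1) implies (3).
\end{proof}

This proof does not use \textbf{S3}, so the lemma holds with any object in place of \(T\).

\section{The two ends have the same length}

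The goal of this section is the equality \(\ell^+_\p(X)=\ell^-_\p(X)\). We first show that the two ends vanish together, then that they have the same support, and finally we compare lengths.

These statements have known relatives. For groups, the first goes back to Benson, Carlson and Robinson \cite{BCR}. Symmetry of supports over complete intersections is due to Avramov and Buchweitz \cite{AB}. For finite groups and finite group schemes, the equality of lengths can be deduced from the local duality theorems of Benson and Greenlees \cite{BG} and of Benson, Iyengar, Krause and Pevtsova \cite{BIKP}. We give direct proofs from the setup.

\begin{lemma}\label{vanishing}
If one of \(H^+(X)\) and \(H^-(X)\) has empty support, then both are zero.
\end{lemma}

\begin{proof}
Let \(r_1,\dots,r_c\) be generators of \(R\) of positive degree, and put \(X_0=X\) and \(X_i=K_{r_i}X_{i-1}\). By Lemma \ref{koszul}(3) with \(X_c\) in place of \(T\), the module \(\Hom^*(X_c,X_c)\) has empty support. So \(X_c=0\) by \textbf{S2}.

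Let \(\epsilon\) be a sign for which \(H^\epsilon(X)\) has empty support. Then every \(H^\epsilon(X_i)\) has empty support, and so is bounded above. If \(H^\epsilon(X_i)=0\), then \(r_i\) acts bijectively on \(H^\epsilon(X_{i-1})\), which must therefore be zero. Descending induction gives \(H^\epsilon(X)=0\). The other module is its dual.
\end{proof}

\begin{lemma}\label{samesupport}
\(\supp H^+(X)=\supp H^-(X)\).
\end{lemma}

\begin{proof}
Closed subsets of \(\Proj R\) are determined by their closed points, so let \(\q\) be a closed point. Apply \(K_r\) to \(X\) successively for all \(r\) in a finite generating set of \(\q\). The resulting object \(Y\) satisfies
\[\supp H^\pm(Y)=\supp H^\pm(X)\cap\{\q\}.\]
By Lemma \ref{vanishing}, one of these two sets is empty if and only if the other is.
\end{proof}

We write \(\supp X\) for the common support. By \textbf{S3}, the even part of \(\Gamma_\p\) is \(R_\p\). In particular \(\supp T=\Proj R\).

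\begin{theorem}\label{samelength}
For all \(X\in\mathcal T\) and \(\p\in\Proj R\) we have \(\ell^+_\p(X)=\ell^-_\p(X)\).
\end{theorem}

\begin{proof}
Both lengths are zero if \(\p\notin\supp X\), and both are infinite if \(\p\) is a non-minimal element of \(\supp X\). So let \(\p\) be minimal in \(\supp X\). Then both are finite. We use induction on \(d=\dim R/\p\geq1\), for all objects at once.

If \(r\in\p\), then some power \(r^n\) kills both \(H^+_\p(X)\) and \(H^-_\p(X)\). By Lemma \ref{koszul}(1), replacing \(X\) by \(K_{r^n}X\) doubles both lengths. After doing this for each generator of \(\p\), we may assume that \(\supp X=V(\p)\).

\textbf{The case \(d=1\):}
Here \(\supp X=\{\p\}\). If \(z\notin\p\), then \(K_zX\) has empty support, so \(z\) acts bijectively on \(H^\pm(X)\) by Lemma \ref{vanishing}. Hence \(H^\pm_\p(X)=H^\pm(X)\). These two \(R_\p\)-modules are dual to each other and finite dimensional in each degree. Taking orthogonals gives an order-reversing bijection between their submodules, so they have the same length.

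\textbf{The case \(d>1\):}
Choose \(z\) of positive degree outside all primes in \(\Ass H^+(X)\cup\Ass H^-(X)\). In particular \(z\notin\p\). Let \(\q\) be a minimal prime over \(\p+zR\). Then \(\dim R/\q=d-1\), so \(\q\in\Proj R\).

Each module \(H^\pm_\q(X)\) has dimension one, its only minimal prime is \(\p\), and \(z\) acts injectively on it. Lemma \ref{koszul}(1) and formula (\ref{herbrand}) give
\[\ell^\pm_\q(K_zX)=\ell^\pm_\p(X)\cdot\ell\bigl(R_\q/(\p R_\q+zR_\q)\bigr).\]
The last factor is finite and non-zero. By induction the left hand side does not depend on the sign, and the result follows.
\end{proof}

We will use the theorem through its effect on morphisms.

\begin{lemma}\label{transfer}
Let \(g:F\to X\) be a morphism, and assume that \(\ell^+_\p(F)\) and \(\ell^+_\p(X)\) are finite. Then \(H^+_\p(g)\) is surjective if and only if \(H^-_\p(g)\) is injective.
\end{lemma}

\begin{proof}
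Let \(Y\) be a cone of \(g\), and let \(m^\pm\) be the length of the image of \(H^\pm_\p(g)\). The long exact sequences give
\[\ell^\pm_\p(Y)=\ell^\pm_\p(F)+\ell^\pm_\p(X)-2m^\pm.\]
Hence \(m^+=m^-\) by Theorem \ref{samelength}. The two conditions in the lemma say that \(m^+=\ell^+_\p(X)\) and that \(m^-=\ell^-_\p(X)\), so they are equivalent.
\end{proof}

\section{When is \(\Hom^*(T,X)\) finitely generated?}

Composition makes \(H^+(X)=\Hom^*(T,X)\) a graded right \(\Gamma\)-module. In this section we decide when it is finitely generated, and find what this implies for \(\supp X\).

Let \(\mathcal F\) be the class of finite direct sums of shifts of \(T\). Our first step is to express finite generation by a triangle, in the manner of condition \textbf b of \cite{GJ}. The morphism \(h\) below is a universal ghost in the sense of \cite{ghosts}.

\begin{lemma}\label{triangle}
The following are equivalent.
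\begin{enumerate}
\item \(H^+(X)\) is finitely generated over \(\Gamma\).
\item There is a triangle \(Y\to T_0\xrightarrow gX\xrightarrow h\Sigma Y\) with \(T_0\in\mathcal F\) and \(H^+(h)=0\).
\item There is a morphism \(g:T_0\to X\) with \(T_0\in\mathcal F\) and \(H^-(g)\) injective.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism \(g:\bigoplus_{i=1}^m\Sigma^{-n_i}T\to X\) is the same as a list of elements \(g_i\in\Hom^{n_i}(T,X)\). The image of \(H^+(g)\) is \(\sum g_i\Gamma\). Hence each condition says that \(H^+(g)\) is surjective for some such \(g\).
\end{proof}

Composition also gives an \(R\)-bilinear pairing
\[H^-(X)\times H^+(X)\to H^-(T),\qquad(\xi,\eta)\mapsto\xi\eta,\]
which we can localise at any \(\p\). For \(g\) as in the proof, \(H^-(T_0)\) is a sum of \(m\) shifts of \(H^-(T)\), and
\begin{equation}\label{components}
H^-(g)(\xi)=(\xi g_1,\dots,\xi g_m).
\end{equation}

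\begin{theorem}\label{criterion}
\(H^+(X)\) is finitely generated over \(\Gamma\) precisely when both of the following hold.
\begin{description}
\item[a] \(\Ass H^-(X)\subseteq\Ass H^-(T)\).
\item[b] Let \(\p\in\Ass H^-(T)\) be a non-minimal prime of \(R\). For every non-zero \(\xi\in H^-_\p(X)\) with \(\p\xi=0\), there is an \(\eta\in H^+_\p(X)\) with \(\xi\eta\neq0\).
\end{description}
\end{theorem}

\begin{proof}
\textbf{Finite generation implies a and b:}
Take \(g\) as in Lemma \ref{triangle}(3). Then \(H^-(X)\) embeds in a finite sum of shifts of \(H^-(T)\), which gives \textbf a. The map (\ref{components}) stays injective after localisation, which gives \textbf b.

\textbf{a and b imply finite generation:}
By \textbf{S1} there are elements \(g_1,\dots,g_m\) generating \(\Hom^{\geq0}(T,X)\) over \(R\). Let \(g:T_0\to X\) be the corresponding morphism, and let \(N\) be the kernel of \(H^-(g)\). For every \(\p\), the \(g_i\) generate \(H^+_\p(X)\) over \(R_\p\). Hence \(H^+_\p(g)\) is surjective, and by (\ref{components}) the module \(N_\p\) pairs to zero with all of \(H^+_\p(X)\).

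Suppose that \(\p\in\Ass N\). By \textbf a we have \(\p\in\Ass H^-(T)\). Since \(\p\) kills a non-zero element of \(N_\p\), condition \textbf b shows that \(\p\) is a minimal prime of \(R\). All finitely generated \(R_\p\)-modules then have finite length. Lemma \ref{transfer} gives \(N_\p=0\), a contradiction.

Thus \(\Ass N\) is empty and \(N\) is bounded above. The cokernel of \(H^+(g)\) is \(DN\), so it is bounded below. It also vanishes in non-negative degrees, and is therefore finite dimensional. Adding finitely many elements to the \(g_i\), we obtain generators of \(H^+(X)\).
\end{proof}

For a \(kG\)-module \(M\), the module \(H^-(M)\) agrees in large degrees with a shift of \(\Ext^*_{kG}(M,k)\), and the pairing is the Yoneda product. Hence Theorem \ref{introcriterion} is a special case.

\begin{corollary}\label{unmixed}
If \(\Ass H^-(X)\) consists of minimal primes of \(R\), then \(H^+(X)\) is finitely generated over \(\Gamma\). The converse holds if \(\Ass H^-(T)\) consists of minimal primes.
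\end{corollary}

\begin{proof}
Since \(\supp T=\Proj R\), every minimal prime in \(\Proj R\) belongs to \(\Ass H^-(T)\). So \textbf a holds, and there is no \(\xi\) to test in \textbf b. The converse follows from \textbf a.
\end{proof}

Condition \textbf a leaves open the possibility that a component of \(\supp X\) is defined by an embedded prime of \(H^-(T)\). We now rule this out, using the other implication of Lemma \ref{transfer}.

\begin{theorem}\label{support}
If \(H^+(X)\) is finitely generated over \(\Gamma\), then \(\supp X\) is a union of irreducible components of \(\Proj R\).
\end{theorem}

\begin{proof}
Let \(\p\) be minimal in \(\supp X\), so that \(H^\pm_\p(X)\) are non-zero of finite length. We must show that \(\p\) is a minimal prime of \(R\). Take \(g:T_0\to X\) as in Lemma \ref{triangle}(3).

\textbf{Cutting down \(T_0\):}
Let \(f:F\to X\) be any morphism with \(H^-_\p(f)\) injective. Let \(N\subseteq H^-_\p(F)\) be the image, and let \(r\in\p\). By Krull's intersection theorem, the submodules \(N\cap r^nH^-_\p(F)\) have zero intersection. As \(N\) has finite length, one of them is zero. For this \(n\), Lemma \ref{koszul}(2) shows that the composition
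\[K_{r^n}F\to F\xrightarrow fX\]
is again injective under \(H^-_\p\).

Starting from \(g\), we repeat this for each generator of \(\p\). We obtain a morphism \(u:F\to T_0\) such that \(\supp F\subseteq V(\p)\) and \(H^-_\p(gu)\) is injective. Now \(\ell^+_\p(F)\) is finite, so \(H^+_\p(gu)\) is surjective by Lemma \ref{transfer}.

\textbf{The prime is minimal:}
Let \(I\) be the set of elements of \(\Gamma_\p\) killed by a power of \(\p\). It is a two-sided ideal, because \(R\) acts centrally. The \(\Gamma_\p\)-module \(H^+_\p(T_0)\) is free, and the image of \(H^+_\p(u)\) has finite length. Hence this image lies in \(H^+_\p(T_0)I\). Applying \(H^+_\p(g)\), we find
\[H^+_\p(X)=H^+_\p(X)I.\]
Let \(x_1,\dots,x_s\) generate the \(\Gamma_\p\)-module \(H^+_\p(X)\), with \(s\geq1\) minimal. Write \(x_1=\sum x_ia_i\) with \(a_i\in I\) homogeneous and \(a_1\) of degree zero. By minimality, \(1-a_1\) is not invertible. The ring \((\Gamma_\p)^0=(R_\p)^0\) is local, so \(a_1\) is invertible. Thus \(1\in I\). This means that \(\p R_\p\) is nilpotent, and \(\p\) is minimal.
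\end{proof}

\begin{example}\label{dihedral}
We return to the dihedral group \(G\) of order \(8\), with \(p=2\). Here the failure of the conjecture can be checked by hand. We have
\[H^*(G,k)=k[x,y,z]/(xy),\qquad|x|=|y|=1,\quad|z|=2.\]
The complex
\[\Gamma^{n-1}\xrightarrow{y}\Gamma^n\xrightarrow{x}\Gamma^{n+1}\]
is exact for \(n\geq0\), and so is the complex with \(x\) and \(y\) interchanged. Tate duality identifies the dual of the first complex at \(n\) with the second at \(-n-1\). Hence both are exact for all \(n\in\mathbb Z\).

Let \(0\to k\to M\to k\to0\) be the extension with class \(x\). Then \(M\) is indecomposable, and it is the permutation module on the cosets of a Klein four subgroup. Its variety is the component \(x=0\) of \(V_G\). The long exact sequence gives
\[0\to\Gamma/x\Gamma\to\Tate^*(G,M)\to y\Gamma\to0,\]
so \(\Tate^*(G,M)\) is generated by two elements. Both end terms are shifts of \(\Gamma/x\Gamma\), which has a periodic resolution by free modules of rank one. Thus \(\Tate^*(G,M)\) even has a resolution by finitely generated free \(\Gamma\)-modules.
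\end{example}

\begin{example}
Condition \textbf b cannot be dropped. Let \(G\) be the semidihedral group of order \(16\), with \(p=2\). By \cite{EP},
\[H^*(G,k)=k[x,y,z,w]/(xy,\ x^3,\ xz,\ z^2+y^2w),\]
with generators in degrees \(1,1,3,4\). The annihilator of \(x^2\) is \((x,y,z)\), and its even part \(\p\) is an embedded prime. It is a closed point on the irreducible curve \(V_G\).

Restriction to the centre \(Z\), which has order \(2\), has kernel \((x,y,z)\). Let \(M=k[G/Z]\). Then \(H^-(M)\) is a shift of \(\Tate^*(Z,k)\), so \(\Ass H^-(M)=\{\p\}\) and \textbf a holds. However \(\supp M=\{\p\}\) is not a component of \(V_G\). By Theorem \ref{support}, \(\Tate^*(G,M)\) is not finitely generated.
\end{example}

\section{Free resolutions over \(\Gamma\)}

A graded \(\Gamma\)-module is \emph{of type \(FP_n\)} if it has a free resolution whose terms in positions \(0,\dots,n\) are finitely generated. So \(FP_0\) means finitely generated and \(FP_1\) means finitely presented. In this section we iterate the triangle of Lemma \ref{triangle} to characterise these conditions. The zero module has infinite depth and counts as Cohen--Macaulay.

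We need one more symmetry between the two ends. It is in the spirit of the theorem of Benson and Carlson \cite{BCdual} that a Cohen--Macaulay group cohomology ring is Gorenstein.

\begin{lemma}\label{cm}
\(H^+_\p(X)\) is a Cohen--Macaulay \(R_\p\)-module if and only if \(H^-_\p(X)\) is.
\end{lemma}

\begin{proof}
Assume that \(L=H^\epsilon_\p(X)\) is Cohen--Macaulay, and put \(L'=H^{-\epsilon}_\p(X)\). By Lemma \ref{samesupport} the two modules have the same dimension \(d\). We use induction on \(d\), the case of finite length being trivial.

Let \(d\geq1\). Choose \(r\in\p\) outside all associated primes of \(L\) and \(L'\) other than \(\p\). Then \(L[r]=0\). Moreover \(r\) acts injectively on \(L'/L'_0\), where \(L'_0\) is the largest submodule of \(L'\) of finite length.

Suppose \(d=1\). Formula (\ref{herbrand}), together with Theorem \ref{samelength} at the minimal primes of \(L\), gives
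\[\ell(L'/rL')-\ell(L'[r])=\ell(L/rL).\]
Lemma \ref{koszul}(1), together with Theorem \ref{samelength} for \(K_rX\), gives
\[\ell(L'/rL')+\ell(L'[r])=\ell(L/rL).\]
So \(L'[r]=0\), and \(L'\) is Cohen--Macaulay.

Suppose \(d\geq2\). The module \(H^\epsilon_\p(K_rX)\) is a shift of \(L/rL\), so it is Cohen--Macaulay of dimension \(d-1\). By induction the same holds for \(N=H^{-\epsilon}_\p(K_rX)\). In particular \(N\) has no non-zero submodule of finite length. Up to shift there are embeddings
\[L'_0/rL'_0\hookrightarrow L'/rL'\hookrightarrow N,\]
so \(L'_0=0\) by Nakayama's lemma. Hence \(L'[r]=0\), and \(L'/rL'\) is a shift of \(N\). It follows that \(L'\) is Cohen--Macaulay.
\end{proof}

\begin{theorem}\label{fpn}
Assume that \(\Gamma_\p\) is a Cohen--Macaulay \(R_\p\)-module for every \(\p\in\Proj R\). Then \(H^+(X)\) is of type \(FP_n\) if and only if
\[\depth H^-_\p(X)\geq\min(n+1,\hgt\p)\qquad\text{for all }\p\in\Proj R.\]
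\end{theorem}

\begin{proof}
By Lemma \ref{cm}, both \(H^+_\p(T)\) and \(H^-_\p(T)\) have depth \(\hgt\p\). So \(\Ass H^-(T)\) consists of minimal primes, and the case \(n=0\) is Corollary \ref{unmixed}.

Let \(n\geq1\). Either condition implies that \(H^+(X)\) is finitely generated, so we may choose a triangle as in Lemma \ref{triangle}(2). It gives exact sequences
\begin{gather*}
0\to H^+(Y)\to H^+(T_0)\to H^+(X)\to0,\\
0\to H^-(X)\to H^-(T_0)\to H^-(Y)\to0.
\end{gather*}
By Schanuel's lemma, \(H^+(X)\) is of type \(FP_n\) if and only if \(H^+(Y)\) is of type \(FP_{n-1}\). By induction it is enough to show, for each \(\p\), that the inequality for \(X\) and \(n\) is equivalent to the inequality for \(Y\) and \(n-1\). Put \(t=\depth H^-_\p(X)\).

If \(t<\hgt\p\), the second sequence gives \(\depth H^-_\p(Y)=t-1\). Both inequalities then say that \(t\geq n+1\).

If \(t\geq\hgt\p\), then \(H^+_\p(X)\) has depth at least \(\hgt\p\) by Lemmas \ref{samesupport} and \ref{cm}. By the first sequence so has \(H^+_\p(Y)\), and by the same lemmas so has \(H^-_\p(Y)\). Both inequalities then hold.
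\end{proof}

For example, let \(G\) have \(p\)-rank \(s\geq2\) and Cohen--Macaulay cohomology. All primes in \(V_G\) have height at most \(s-1\). Hence if \(\Tate^*(G,M)\) is of type \(FP_{s-2}\), it is of type \(FP_n\) for every \(n\).

\section{Support varieties and the finite group case}

We now specialise to Example \ref{hopf}. We first prove the positive half of our answer to the conjecture, which holds for Hopf algebras. Then we construct modules with prescribed varieties, and for this we need a finite group.

The support variety \(V_A(M)\subseteq\Proj R\) of an \(A\)-module \(M\) is the support of \(\Ext^*_A(M,M)\). It is the projectivisation of the affine variety used in \cite{CCM}. Since \(R\) acts on \(H^+(M)\) through \(\Ext^*_A(M,M)\), we have \(\supp M\subseteq V_A(M)\).

\begin{theorem}\label{hopftheorem}
Let \(A\) be a finite dimensional Hopf algebra with finitely generated cohomology, and let \(M\) be a finite dimensional \(A\)-module. If \(\Tate^*(A,M)\) is non-zero and finitely generated over \(\Tate^*(A,k)\), then \(V_A(M)\) contains an irreducible component of \(V_A(k)\). In particular, if \(V_A(k)\) is irreducible then \(V_A(M)=V_A(k)\).
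\end{theorem}

\begin{proof}
The set \(\supp M\) is non-empty by Lemma \ref{vanishing}, and it is a union of components by Theorem \ref{support}.
\end{proof}

From here on \(A=kG\). For a non-trivial elementary abelian \(p\)-subgroup \(E\), let \(\p_E\in V_G\) consist of the elements of \(R\) with nilpotent restriction to \(E\). We use the following parts of Quillen's stratification theorem \cite{Quillen}, \cite[section 5.6]{Benson}.
\begin{itemize}
\item The prime \(\p_E\) is minimal if and only if \(E\) is maximal among the elementary abelian \(p\)-subgroups. The map \(E\mapsto V(\p_E)\) is a bijection from the conjugacy classes of such maximal subgroups to the irreducible components of \(V_G\).
\item \(V(\p_E)\) meets \(V(\p_{E'})\) if and only if some subgroup of order \(p\) is conjugate to a subgroup of \(E\) and to a subgroup of \(E'\).
\end{itemize}
We also use some standard properties of varieties \cite[chapter 5]{Benson}. We have \(V_G(k[G/E])=V(\p_E)\) and \(V_G(M^*)=V_G(M)\). The variety of a direct sum is the union of the varieties of the summands. The variety of one term of a triangle lies in the union of the varieties of the other two. If \(G\) is a \(p\)-group, then \(V_G(M)=\supp M\).

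\begin{lemma}\label{elementary}
For a non-trivial elementary abelian \(p\)-subgroup \(E\) we have \(\Ass\Tate^*(E,k)=\{\p_E\}\). Moreover, \(\Tate^*(E,k)\) is finitely generated over \(\Tate^*(G,k)\) if and only if \(E\) is maximal.
\end{lemma}

\begin{proof}
The ring \(H^*(E,k)\) is a polynomial algebra, tensored with an exterior algebra if \(p\) is odd. Each of its homogeneous elements is therefore nilpotent or a non-zero-divisor. So the elements of \(\p_E\) act nilpotently on it, and the other elements of \(R\) act injectively. This proves the first statement.

The module \(k[G/E]\) is self-dual. By the Eckmann--Shapiro lemma, both \(H^+(k[G/E])\) and \(H^-(k[G/E])\) are shifts of \(\Tate^*(E,k)\). The second statement now follows from Corollary \ref{unmixed} and Theorem \ref{support}.
\end{proof}

To obtain several components in one indecomposable module, we glue these permutation modules along subgroups of order \(p\).

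\begin{theorem}\label{realise}
Let \(V\) be a non-empty connected union of irreducible components of \(V_G\). There is an indecomposable \(kG\)-module \(M\) with \(V_G(M)=V\) whose Tate cohomology is non-zero and finitely generated.
\end{theorem}

\begin{proof}
Write \(V=\bigcup_{i=1}^mV(\p_{E_i})\) with each \(E_i\) maximal. Since \(V\) is connected, there is an oriented tree with vertices \(1,\dots,m\) such that \(V(\p_{E_i})\) meets \(V(\p_{E_j})\) for each edge \(e:i\to j\). For each such edge choose a subgroup \(Z_e\) of order \(p\) and maps of \(G\)-sets
\[G/E_i\leftarrow G/Z_e\to G/E_j.\]
We view permutation modules as spaces of functions, and let \(\rho_{e,i}\) and \(\rho_{e,j}\) be the pullbacks along these maps. Form a triangle
\[N\to\bigoplus_ik[G/E_i]\xrightarrow{\ \delta\ }\bigoplus_ek[G/Z_e]\to\Sigma N,\]
where the component of \(\delta(f_1,\dots,f_m)\) at \(e:i\to j\) is \(\rho_{e,j}f_j-\rho_{e,i}f_i\). Then \(V_G(N)\subseteq V\).

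On Tate cohomology, \(\rho_{e,i}\) is restriction along an embedding \(Z_e\to E_i\). This embedding splits, so the restriction is surjective in non-negative degrees. It follows that \(\Tate^n(G,\delta)\) is surjective for \(n\geq0\): to find a preimage, start at one vertex of the tree and solve for the other vertices one edge at a time. Therefore \(\Tate^{\geq1}(G,N)\) embeds in \(\bigoplus_iH^*(E_i,k)\). By Lemma \ref{elementary}, the set \(\Ass H^+(N)\) consists of minimal primes.

The kernel of \(\Tate^0(G,\delta)\) is the line spanned by \((1,\dots,1)\), and this line is the image of \(\Tate^0(G,N)\). Hence some indecomposable summand \(N'\) of \(N\) has a class \(\eta\in\Tate^0(G,N')\) with image \((1,\dots,1)\). The annihilator of \(\eta\) in \(R\) lies in every \(\p_{E_i}\). Thus
\[V\subseteq\supp N'\subseteq V_G(N')\subseteq V.\]

Let \(M\) be the dual of \(N'\). It is indecomposable, and \(V_G(M)=V\). The module \(H^-(M)\cong\Hom^*(M,\Sigma^{-1}k)\) is a shift of \(H^+(N')\). So it is non-zero, and its associated primes are minimal. By Corollary \ref{unmixed}, \(\Tate^*(G,M)\) is finitely generated.
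\end{proof}

\begin{proof}[Proof of Theorem \ref{intromain}]
Part (1) is Theorem \ref{hopftheorem} for \(A=kG\).

The maximal elementary abelian \(p\)-subgroups are all conjugate if and only if \(V_G\) is irreducible. In that case the conjecture holds by (1). Otherwise, Theorem \ref{realise} applied to a single component gives a counterexample. This proves (2).

Let \(G\) be a \(p\)-group, and let \(M\) be non-projective with finitely generated Tate cohomology. Then \(V_G(M)=\supp M\) is non-empty, and it is a union of components by Theorem \ref{support}. Conversely, a central subgroup of order \(p\) lies in every maximal elementary abelian subgroup. Hence any two components of \(V_G\) meet, and Theorem \ref{realise} applies to every non-empty union of components. This proves (3).
\end{proof}

In particular, the conjecture holds for groups with abelian Sylow \(p\)-subgroups, and for the semidihedral \(2\)-groups. It fails at every prime. For \(p=2\) this is Example \ref{dihedral}. For odd \(p\), the non-abelian group of order \(p^3\) and exponent \(p\) has \(p+1\) maximal elementary abelian subgroups, and all of them are normal.

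\end{document}
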